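\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Nonparametric checks of single-index assumptions\\ without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single-index assumption states that the conditional mean, or the conditional law, of a response depends on $p$ covariates through one linear combination. It says nothing about smoothness. Yet the available checks need a smooth link or a special design, and the impossibility theorems for conditional independence suggest that this cannot be avoided. We show that it can be avoided for almost every index. Let the covariates have any bounded density, with $p\ge3$. Outside a null set of indices that depends on this density alone, and for every measurable link, one kernel test holds its level and is consistent against all alternatives. When the index is identified, the test detects alternatives at the rate $n^{-1/2}$, bootstrap critical values are asymptotically exact, and the index estimator is $\sqrt n$-normal. For $p\geq4$, a one-step correction attains the semiparametric efficiency bound under nothing more than the differentiability that defines this bound. With $q\le p-2$ indices, the optimal detection exponent is $\min(1/2,1-q/p)$. The exceptional set cannot be removed. The proofs rest on the fact that projection itself creates the smoothness that is usually assumed.
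\end{abstract}

\section{Introduction}

Single-index models (SIM) summarize a covariate vector by one linear combination and leave the link with the response unspecified. They are used for mean regression, see Powell, Stock and Stoker (1989) and Ichimura (1993), and for conditional laws, see Delecroix, H\"ardle and Hristache (2003). With several indices they are the basic models of sufficient dimension reduction, see Li (1991).

Before relying on such a reduction one would like to check it. Maistre and Patilea (2014) raised the problem of doing so for conditional laws in full generality. Their test detects alternatives larger than $n^{-1/2}h^{-1/4}$, where $h\to0$ is a bandwidth. It requires a link with a Lipschitz second derivative, a Lipschitz index density, and a $\sqrt n$-consistent estimator of the index. Conditions of this kind are found throughout the literature, and there is a reason for them. A single-index assumption is a conditional independence statement. Without regularity conditions, no test of conditional independence has both uniform level and nontrivial power (Shah and Peters, 2020). Even for bounded densities, no test has pointwise asymptotic level and is consistent (Sutherland, 2026). Information bounds may likewise be unattainable without smoothness (Ritov and Bickel, 1990).

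In this paper we show that, for index models, these obstructions are confined to a null set of directions. Suppose that the covariates have a bounded density on $\R^p$. It may be nowhere continuous, and its support and tails are unrestricted. For one index and $p\ge3$, there is a Lebesgue null set of directions, of Hausdorff dimension at most $2$ whatever $p$ is, outside of which root-$n$ testing and estimation are possible \emph{for all measurable links at once}, subject only to identification. For $p\ge4$ we also obtain efficient estimation in almost every direction. For $q$ indices there is a transition at $p=2q$. The rate is $n^{-1/2}$ when $p>2q$. When $q+2\le p\le 2q$ the best exponent is $1-q/p$, and we prove both the upper and the lower bound. Thus additional covariates help.

The explanation is that a $q$-dimensional projection of a square integrable density has $(p-q)/2$ derivatives in almost every direction. We show that for $p-q\ge2$ the projection is also differentiable \emph{with respect to the direction} at almost every point, although the exceptional directions may be dense. We then use a statistic whose bias and whose linearization in the index involve only such projections, and no derivative of the link.

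Section \ref{s2} describes the models and the earlier work. Section \ref{s3} introduces the statistic and the property of projections behind it. The main results are in Section \ref{s4}. Assumptions, proofs and technical lemmas are gathered in two appendices.

\section{Single-index and multiple-index models}\label{s2}

Let $X=(V',W')'$, with $V\in\R^q$, $W\in\R^r$, $q,r\ge1$ and $p=q+r$. The index is
\[
Z(\theta)=V+\theta'W,\qquad \theta\in\Theta=[-2,2]^{r\times q}.
\]
After a permutation of the covariates, every $q$-dimensional index space corresponds to an interior point of $\Theta$ (choose a maximal minor of a basis). The SIM is the case $q=1$. We identify $\R^{r\times q}$ with $\R^{rq}$ and write $|\cdot|$ for Euclidean norms.

Let $U$ take values in a separable Hilbert space $\mathcal H$, and let $m(X)=\E[U\mid X]$. The null hypothesis is
\begin{equation}\label{null}
m(X)=g(Z(\theta_0))\ \text{ a.s., for some $\theta_0\in\Theta$ and some Borel function $g$.}
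\end{equation}
As in Maistre and Patilea (2014), this covers two problems. For mean regression, $U=Y$. For conditional laws, let $Y$ take values in a standard Borel space, let $\Phi$ be a one-to-one Borel map from that space into $(0,1)$, and set $U=(\mathbf 1\{\Phi(Y)\le t\})_{t}\in L^2[0,1]$. Then (\ref{null}) means $Y\perp X\mid Z(\theta_0)$.

We assume that $X$ has a bounded density $f$ and that $U$ has a bounded conditional exponential moment; see Assumption \ref{ass} in Appendix 1. The second condition is automatic for conditional laws. Let $\mathcal P(f,\theta)$ be the set of all such laws with covariate density $f$ that satisfy (\ref{null}) at $\theta$.

Checks based on smoothing go back to Fan and Li (1996). Root-$n$ local power was obtained by Xia, Li, Tong and Zhang (2004), Stute and Zhu (2005), Song (2009) and Escanciano and Song (2010), under smoothness conditions on conditional expectations given the index. The minimax theory of conditional independence testing of Neykov, Balakrishnan and Wasserman (2021) is also built on smoothness classes. So are the efficient estimators of Delecroix, H\"ardle and Hristache (2003), Ma and Zhu (2013) and Kuchibhotla and Patra (2020).

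Rough links have been treated by restricting the design. Li and Duan (1989) and Li (1991) use a linearity condition. Saidi and Kuchibhotla (2026) allow links of bounded variation and a nonlinear index, with a smooth covariate density and at a nonparametric rate. Closest in spirit to our work are Hall and Li (1993) and Leeb (2013), who show that the linearity condition holds approximately for most directions as $p\to\infty$. Here $p$ is fixed and no approximation error remains.

\section{A general approach based on projections}\label{s3}

Let $\phi(x)=\exp(-|x|^2/2)$. Let $\kappa(x)=\phi(x-\cdot)$ be the feature map of the Gaussian reproducing kernel Hilbert space $\mathcal K$, so that $\langle\kappa(x),\kappa(y)\rangle=\phi(x-y)$. Put $\Psi=\phi\kappa$. Given a kernel $K$ on $\R^q$, let $K_h=h^{-q}K(\cdot/h)$. For the observations $O_i=(X_i,U_i)$ define, in $\mathcal H\otimes\mathcal K$,
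\begin{gather*}
H_\theta(O_i,O_j)=\tfrac12K_h(Z_i(\theta)-Z_j(\theta))\,\phi(X_i)\phi(X_j)\,(U_i-U_j)\otimes(\kappa(X_i)-\kappa(X_j)),\\
D_n(\theta)=\frac1{n(n-1)}\sum_{i\ne j}H_\theta(O_i,O_j).
\end{gather*}
The test statistic and the index estimator are
\[
T_n=\rho_n^{-2}\min_{\theta\in\Theta}\|D_n(\theta)\|^2,\qquad
\hat\theta\in\arg\min_{\theta\in\Theta}\|D_n(\theta)\|,\qquad\text{where }\rho_n=n^{-\min(1/2,\;1-q/p)}.
\]
Only the numbers $\langle U_i,U_j\rangle$ and $\phi(X_i-X_j)$ are needed to evaluate the Hilbert norm. The bandwidth is $h=\rho_n^{2/s}$, where
\begin{equation}\label{sdef}
2\le s\le r\ \text{ and }\ s>q\quad\text{if }p>2q,\qquad\qquad s=r\quad\text{if }p\le2q.
\end{equation}
For the SIM with $p\ge3$ one may take $s=2$, $h=n^{-1/2}$ and a Gaussian $K$.

The statistic combines familiar devices: density weighting (Powell, Stock and Stoker, 1989), a continuum of instruments (Bierens, 1982), and centering of both the response and the instrument (Ma and Zhu, 2012). Li and Patilea (2017) estimate the index by minimizing a related contrast.

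For a rapidly decreasing function $A$ of $x=(v,w)$, real or Hilbert valued, set
\begin{gather*}
R_\theta A(z)=\int (Af)(z-\theta'w,w)\,dw,\qquad Q_{\theta,h}A(x)=(K_h*R_\theta A)(v+\theta'w),\\
\psi_{\theta,h}[A]=A\,Q_{\theta,h}\phi-\phi\,Q_{\theta,h}A .
\end{gather*}
Thus $R_\theta A$ is the density of $Z(\theta)$ times $\E[A(X)\mid Z(\theta)=\cdot\,]$. For $h=0$ the convolution is omitted and we write $\psi_\theta[A]$. We drop $[A]$ when $A=\Psi$. By symmetry,
\begin{equation}\label{mean}
\E D_n(\theta)=\E[m(X)\otimes\psi_{\theta,h}(X)].
\end{equation}
The limit $D(\theta)=\E[m(X)\otimes\psi_\theta(X)]$ vanishes if and only if (\ref{null}) holds at $\theta$; see Lemma \ref{basic}. The function $\psi_{\theta,h}$ depends on the design only, and it has the following properties. We write $\|\cdot\|_2$ for the norm of $L^2(f(x)dx)$.

\begin{proposition}\label{proj}
Let $f$ be any density bounded by $L$, and let $K$ and $s$ be as in Assumption \ref{ass}. There is a Lebesgue null set $\mathcal E(f)\subset\Theta$, of Hausdorff dimension at most $r(q-1)+s$, such that:

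(a) $\int_\Theta\|\psi_{\theta,h}-\psi_\theta\|_2^2\,d\theta\le Ch^s$, where $C$ depends on $f$ only through $L$.

(b) If $\theta_0\notin\mathcal E(f)$, then $\|\psi_{\theta_0,h}-\psi_{\theta_0}\|_2=o(h^{s/2})$. If also $r\ge2$, there is a linear map $\tau\mapsto\dot\psi\tau$ such that
\begin{equation}\label{diff}
\|\psi_{\theta_0+\tau,h}-\psi_{\theta_0}-\dot\psi\tau\|_2=o(h^{s/2}+|\tau|)\qquad\text{as }(\tau,h)\to0 .
\end{equation}

(c) If $2<s<r$, the remainder in (\ref{diff}) is $O((h^{s/2}+|\tau|)^{1+c})$ for some $c>0$.
\end{proposition}

The Sobolev regularity of almost all projections, which gives (a) and the first part of (b), is classical, as are dimension bounds for the exceptional directions; see Kaufman (1968), Falconer (1982) and Peres and Schlag (2000). An unknown index requires more. The minimization defining $T_n$ visits every direction, so (\ref{diff}) must hold also when $\theta_0+\tau$ is exceptional.

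\section{Checks of index assumptions}\label{s4}

Suppose that $r\ge2$ and that (\ref{null}) holds at $\theta_0\notin\mathcal E(f)$. Write $Z=Z(\theta_0)$. By (\ref{diff}), $D$ is differentiable at $\theta_0$ whatever the link, with derivative $J\tau=\E[m(X)\otimes\dot\psi\tau]$. We call such a null law \emph{identified} if $J$ is one-to-one and $\theta_0$ is the only point of $\Theta$ at which (\ref{null}) holds. For the SIM this asks very little.

\begin{proposition}\label{ident}
Let Assumption \ref{ass} hold with $q=1$ and $p\ge3$, and let (\ref{null}) hold at $\theta_0\notin\mathcal E(f)$. The law is identified in each of the following cases.

(a) The random variable $m(X)$ is not discrete.

(b) $m(X)$ is not constant, and $f$ is locally bounded away from zero on a convex open set and vanishes elsewhere.
\end{proposition}

A \emph{local alternative} is a sequence of responses $U_n$ such that
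\begin{equation}\label{alt}
\E[U_n\mid X]=m(X)+b_n\delta(X),\qquad \E\|U_n-U\|^2\to0,\qquad 0<b_n\to0,
\end{equation}
where $\delta$ is bounded and each $(X,U_n)$ satisfies Assumption \ref{ass}. Put $\Delta=\E[\delta(X)\otimes\psi_{\theta_0}(X)]$, and call $\delta$ \emph{transversal} if $\Delta$ is not in the range of $J$. By Lemma \ref{basic}, the other deviations form, up to functions of $Z$, a space of dimension at most $rq$. For a smooth link, Lemma \ref{deriv}(a) shows that they are the deviations produced by moving $g$ and $\theta$ within the model.

\subsection{Level and power for arbitrary links}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $\alpha\in(0,1)$. There is a constant $C_0$, depending only on $p,q,s,K$ and $L$, with the following properties.

(a) For every $n\ge2$ and every $f$,
\[
\frac1{|\Theta|}\int_\Theta\ \sup_{P\in\mathcal P(f,\theta)}P(T_n>C_0/\alpha)\,d\theta\le\alpha ,
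\]
where $|\Theta|$ is the volume of $\Theta$ and the integral is an upper integral.

(b) For every $f$ and every $\theta_0\notin\mathcal E(f)$,
\[
\limsup_{n\to\infty}\ \sup_{P\in\mathcal P(f,\theta_0)}P(T_n>C_0/\alpha)\le\alpha .
\]

(c) Under every law that violates (\ref{null}), $T_n\to\infty$ in probability.

(d) Let $r\ge2$, and consider (\ref{alt}) around an identified null law, with $\delta$ transversal. Then $T_n\to\infty$ in probability if
\[
\sqrt n\,b_n\to\infty\quad\text{when }p>2q,\qquad\qquad n^{1-q/p}\,b_n/\log n\to\infty\quad\text{when }p\le2q .
\]
\end{theorem}

Parts (a)--(c) hold for all $p>q$ and need no identification. In (a), an adversary chooses the design, the index is then drawn at random, and the adversary chooses the link knowing both. The level is controlled at every sample size. The construction of Shah and Peters (2020) is ruled out only because the design cannot be tailored to the index.

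\subsection{Bootstrap critical values}

The critical value $C_0/\alpha$ is conservative. For $p>2q$ it can be replaced by an asymptotically exact one. Let $e_1,\dots,e_{rq}$ be the canonical basis, and set
\[
\hat\xi_i=\frac2{n-1}\sum_{j\ne i}H_{\hat\theta}(O_i,O_j),\qquad
\hat Je_l=n^{1/4}\{D_n(\hat\theta+n^{-1/4}e_l)-D_n(\hat\theta)\}.
\]
Let $\Pi$ and $\hat\Pi$ project onto the orthogonal complements of the ranges of $J$ and $\hat J$. Let $\hat c_\alpha$ be the $(1-\alpha)$-quantile, given the data, of $\|n^{-1/2}\sum_i\eta_i\hat\Pi\hat\xi_i\|^2$, where the $\eta_i$ are independent standard normal multipliers. Finally, let $\G$ be a centered Gaussian element with covariance $\Sigma=\E[\xi\otimes\xi]$, where
\[
\xi=(U-m(X))\otimes\psi_{\theta_0}(X).
\]

\begin{theorem}\label{boot}
Let Assumption \ref{ass} hold with $p>2q$. Consider (\ref{alt}) with $b_n=n^{-1/2}$ around an identified null law with $\theta_0$ interior to $\Theta$; the null hypothesis is the case $\delta=0$. Then, in law,
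\[
\sqrt n(\hat\theta-\theta_0)\to-(J^*J)^{-1}J^*(\G+\Delta),\qquad T_n\to\|\Pi(\G+\Delta)\|^2 .
\]
If $\PP(U\ne m(X))>0$, then $\PP(T_n>\hat c_\alpha)$ tends to $\alpha$ under the null hypothesis, and to a limit larger than $\alpha$ when $\delta$ is transversal.
\end{theorem}

\subsection{Efficient estimation of the index}

Let $\hat\Sigma=n^{-1}\sum_i\hat\xi_i\otimes\hat\xi_i$. Regularizing as in Carrasco and Florens (2000), put $\hat\Omega=(\hat\Sigma+\mathrm{Id}/\log n)^{-1}$ and
\[
\tilde\theta=\hat\theta-(\hat J^*\hat\Omega\hat J)^{-1}\hat J^*\hat\Omega D_n(\hat\theta).
\]
We now take $\max(2,q)<s<r$, which is possible whenever $p>2q$ and $p\ge4$. For the SIM, $h=n^{-2/5}$ and a Gaussian $K$ will do. When $q=1$, the function $R_{\theta_0}\phi$ has a continuous version (Lemma \ref{deriv}). The open set $\mathcal O=\{R_{\theta_0}\phi>0\}$ contains $Z$ almost surely.

\begin{theorem}\label{eff}
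Let Assumption \ref{ass} hold with $\max(2,q)<s<r$, and let the null law be identified, with $\theta_0$ interior to $\Theta$. In cases (a) and (b),
\begin{equation}\label{al}
\sqrt n(\tilde\theta-\theta_0)=(\E SS')^{-1}\,n^{-1/2}\sum_{i=1}^nS_i+o_\PP(1).
\end{equation}

(a) Conditional law. Let $G(Z,dy)$ be the law of $Y$ given $X$. Suppose that the family $f(x)dx\,G(v+\theta'w,dy)$ is differentiable in quadratic mean at $\theta_0$, with score $\dot\ell$. Then $S=\dot\ell-\E[\dot\ell\mid Y,Z]$.

(b) Mean regression. Let $U=Y$ be real, with $\sigma^2(X)=\mathrm{Var}(Y\mid X)$ bounded away from zero. Suppose that, for a bounded version of $g$, the map $\theta\mapsto g(Z(\theta))$ is differentiable in $L^2$ at $\theta_0$, with gradient $\dot m(X)$. Then
\[
S=\frac{Y-m(X)}{\sigma^2(X)}\Big(\dot m(X)-\frac{\E[\sigma^{-2}\dot m\mid Z]}{\E[\sigma^{-2}\mid Z]}\Big).
\]

(c) Rough links. Let $q=1$. If, for some $e\in\mathcal H$, the function $\langle e,g\rangle$ has no locally absolutely continuous version on $\mathcal O$, then $\sqrt n(\tilde\theta-\theta_0)\to0$ in probability.
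\end{theorem}

The variables $S$ are the efficient scores of Ma and Zhu (2013) and of Newey and Stoker (1993). Differentiability is assumed in (a) and (b) only because the scores are defined through it. This is the behavior that Stone (1975) obtained in the symmetric location model.

\subsection{Lower bounds}

Let $Y\in\{-1,1\}$, so that the mean and the conditional law hypotheses coincide. Let $f$ range over densities bounded by $1$, and $g$ over continuous functions bounded by $1/2$. Put $\delta(x)=\mathrm{sign}(w_1)\mathbf 1\{x\in[-1,1]^p\}$. For an arbitrary sequence of tests, let $\pi_n(f,\theta,g,b)$ be the rejection probability when $X$ has density $f$ and $\E[Y\mid X]=g(Z(\theta))+b\delta(X)$. Call the tests \emph{valid at} $(f,\theta)$ if $\limsup_n\pi_n(f,\theta,g,0)\le\alpha$ for each $g$. No uniformity is required.

\begin{theorem}\label{low}
(a) Let $p\le2q$ and $\gamma>1-q/p$. Suppose that, for every $f$, the tests are valid at $(f,\theta)$ for almost every $\theta$. Then there is a density $f$ such that, for all $\theta$ in a set of positive measure, some link $g$ satisfies
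\begin{equation}\label{nopower}
\liminf_{n\to\infty}\pi_n(f,\theta,g,n^{-\gamma})\le\alpha .
\end{equation}
If $r\ge2$, these null laws can be taken identified, with $\delta$ transversal.

(b) Let $p>q$, $\theta\in\Theta$ and $\gamma>0$ be arbitrary. If the tests are valid at $(f,\theta)$ for every $f$, then (\ref{nopower}) holds for some $f$ and $g$.

In both cases all the alternatives in (\ref{nopower}) violate (\ref{null}).
\end{theorem}

No test detects $b_n=o(n^{-1/2})$ in this model, since the Hellinger distance between the two sample laws then tends to zero. Hence the exponent $\min(1/2,1-q/p)$ of Theorem \ref{main}(d) is optimal for all $p\ge q+2$. Part (b) shows that a test with no exceptional directions has no polynomial detection rate at all.

\section{Conclusions and further extensions}

For a bounded covariate density and almost every index, the single-index model can be checked and estimated at the parametric rate with no smoothness assumption once $p\ge3$, and efficiently once $p\ge4$. With $q$ indices the parametric detection rate holds for $p>2q$ and fails for $p<2q$.

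Some limitations should be stated. For $p=q+1$, and so for the SIM with two covariates, we prove level and consistency but no local power. For $p\le2q$ we determine the exponent but not the slowly varying factors. The power results are pointwise in the null law. A direction singled out by the design, such as a coordinate axis, may be exceptional. Unlike Maistre and Patilea (2014), we do not cover discrete covariates. The numerical minimization over $\theta$ and the small sample behavior of the bootstrap remain to be studied.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Bierens, H. (1982). Consistent model specification tests. \emph{J. Econometrics} 20.

Carrasco, M. and Florens, J.-P. (2000). Generalization of GMM to a continuum of moment conditions. \emph{Econometric Theory} 16.

de la Pe\~na, V. and Gin\'e, E. (1999). \emph{Decoupling}. Springer.

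Delecroix, M., H\"ardle, W. and Hristache, M. (2003). Efficient estimation in conditional single-index regression. \emph{J. Multivariate Anal.} 86.

Escanciano, J. C. and Song, K. (2010). Testing single-index restrictions with a focus on average derivatives. \emph{J. Econometrics} 156.

Falconer, K. (1982). Hausdorff dimension and the exceptional set of projections. \emph{Mathematika} 29.

Fan, Y. and Li, Q. (1996). Consistent model specification tests: omitted variables and semiparametric functional forms. \emph{Econometrica} 64.

Hall, P. and Li, K.-C. (1993). On almost linearity of low dimensional projections from high dimensional data. \emph{Ann. Statist.} 21.

Ichimura, H. (1993). Semiparametric least squares (SLS) and weighted SLS estimation of single-index models. \emph{J. Econometrics} 58.

Kaufman, R. (1968). On Hausdorff dimension of projections. \emph{Mathematika} 15.

Kuchibhotla, A. and Patra, R. (2020). Efficient estimation in single index models through smoothing splines. \emph{Bernoulli} 26.

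Leeb, H. (2013). On the conditional distributions of low-dimensional projections from high-dimensional data. \emph{Ann. Statist.} 41.

Li, K.-C. (1991). Sliced inverse regression for dimension reduction. \emph{J. Amer. Statist. Assoc.} 86.

Li, K.-C. and Duan, N. (1989). Regression analysis under link violation. \emph{Ann. Statist.} 17.

Li, W. and Patilea, V. (2017). A new minimum contrast approach for inference in single-index models. \emph{J. Multivariate Anal.} 158.

Ma, Y. and Zhu, L. (2012). A semiparametric approach to dimension reduction. \emph{J. Amer. Statist. Assoc.} 107.

Ma, Y. and Zhu, L. (2013). Efficient estimation in sufficient dimension reduction. \emph{Ann. Statist.} 41.

Maistre, S. and Patilea, V. (2014). Nonparametric model checks of single-index assumptions. arXiv:1410.4934.

Mattila, P. (1995). \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge Univ. Press.

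Newey, W. and Stoker, T. (1993). Efficiency of weighted average derivative estimators and index models. \emph{Econometrica} 61.

Neykov, M., Balakrishnan, S. and Wasserman, L. (2021). Minimax optimal conditional independence testing. \emph{Ann. Statist.} 49.

Pakes, A. and Pollard, D. (1989). Simulation and the asymptotics of optimization estimators. \emph{Econometrica} 57.

Peres, Y. and Schlag, W. (2000). Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions. \emph{Duke Math. J.} 102.

Pinelis, I. and Sakhanenko, A. (1986). Remarks on inequalities for large deviation probabilities. \emph{Theory Probab. Appl.} 30.

Powell, J., Stock, J. and Stoker, T. (1989). Semiparametric estimation of index coefficients. \emph{Econometrica} 57.

Ritov, Y. and Bickel, P. (1990). Achieving information bounds in non and semiparametric models. \emph{Ann. Statist.} 18.

Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. \emph{Electron. J. Stat.} 3.

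Saidi, T. L. and Kuchibhotla, A. (2026). Locally linear generalized single index regression. arXiv:2611.22011.

Shah, R. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. \emph{Ann. Statist.} 48.

Song, K. (2009). Testing conditional independence via Rosenblatt transforms. \emph{Ann. Statist.} 37.

Stone, C. (1975). Adaptive maximum likelihood estimators of a location parameter. \emph{Ann. Statist.} 3.

Stute, W. and Zhu, L.-X. (2005). Nonparametric checks for single-index models. \emph{Ann. Statist.} 33.

Sutherland, D. J. (2026). Conditional independence is not (quite) pointwise testable. arXiv:2609.24221.

van der Vaart, A. and Wellner, J. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Xia, Y., Li, W. K., Tong, H. and Zhang, D. (2004). A goodness-of-fit test for single-index models. \emph{Statist. Sinica} 14.
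\par}

\section{Appendix 1: assumptions and proofs}

Let $\F$ denote the Fourier transform, $\F[A](\eta)=\int e^{-i\eta'x}A(x)dx$. The positive constants $C$ and $c$ may change from line to line.

\begin{assumption}\label{ass}
(a) The observations are independent copies of $(X,U)$, and $X$ has a density $f\le L$.

(b) $\E[\exp(\|U\|/L)\mid X]\le2$ almost surely.

(c) The number $s$ satisfies (\ref{sdef}) and $h=\rho_n^{2/s}$. The kernel $K$ is an even Schwartz function with $|1-\F[K](t)|^2\le C|t|^{s+1}$.
\end{assumption}

By (b), $m$ is bounded, and we take $g$ bounded. By (c),
\begin{equation}\label{band}
h^s=\rho_n^2,\qquad n^{-2}h^{-q}\le\rho_n^2;\qquad\text{if }p>2q,\ \text{ then }h\ge n^{-1/2}\text{ and }nh^q\ge n^c .
\end{equation}
Let $\mu(dx)=(1+|w|)^{-r-5}dv\,dw$. For a Schwartz function $A$ we have $\|Ab\|_2\le C\|b\|_{L^2(\mu)}$. All derivatives of $\kappa$ are bounded, so $\Psi$ is a Schwartz function.

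\begin{proof}[Proof of Proposition \ref{proj}]
We prove the statements for $\psi_{\theta,h}[A]$, for every Schwartz function $A$, with the same set $\mathcal E(f)$.

\emph{Step 1: an envelope.} For $\eta\in\R^p$ let
\[
M(\eta)=\int|\F[f](\eta_1)|\,(1+|\eta-\eta_1|)^{-p-1}d\eta_1 .
\]
Then $M\le C$, and $\int M^2\le C\int f^2\le CL$ by the Young and Plancherel inequalities. Moreover,
\begin{equation}\label{slow}
M(\eta)\le2^{p+1}M(\eta_1)\qquad\text{if }|\eta-\eta_1|\le1 .
\end{equation}
Since $\F[Af]=(2\pi)^{-p}\F[A]*\F[f]$, the function $\F[Af]$ and its derivatives of order at most two are bounded by $C_AM$. Here $C_A$ is a continuous seminorm on the Schwartz space.

For $t\in\R^q\setminus\{0\}$, rotate $t$ to the first axis. Then $\theta t$ is $|t|$ times the first column of $\theta$, so for a bounded set $\Theta_1$,
\[
\int_{\Theta_1}M(t,\theta t)^2d\theta\le C|t|^{-r}\int_{\R^r}M(t,y)^2dy .
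\]
Therefore the functions $\nu_T(\theta)=\int_{|t|\ge T}|t|^rM(t,\theta t)^2dt$ satisfy
\begin{equation}\label{energy}
\int_{\Theta_1}\nu_0(\theta)\,d\theta\le CL .
\end{equation}

\emph{Step 2: the exceptional set.} Define
\[
\Lambda(\theta_0,\epsilon)=\sup_{|\theta-\theta_0|\le\epsilon}\int_{|t|\ge1/\epsilon}M(t,\theta t)^2dt,\qquad M_0(t)=M(t,\theta_0t).
\]
Call $\theta_0$ \emph{$u$-regular} if $\int|t|^uM_0(t)^2dt<\infty$ and $\Lambda(\theta_0,\epsilon)=o(\epsilon^u)$ as $\epsilon\to0$. This implies regularity of every smaller order.

For $|t|\ge1/\epsilon$, the set $\{\vartheta:|\vartheta-\theta|\le2\epsilon,\ |(\vartheta-\theta)t|\le1\}$ has volume at least $c\,\epsilon^{r(q-1)}|t|^{-r}$, by the same rotation. Averaging (\ref{slow}) over this set and integrating in $t$ gives
\begin{equation}\label{key}
\Lambda(\theta_0,\epsilon)\le C\epsilon^{-r(q-1)}\int_{|\vartheta-\theta_0|\le3\epsilon}\nu_{1/\epsilon}(\vartheta)\,d\vartheta .
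\end{equation}
By (\ref{energy}), almost every $\theta_0$ has $\nu_0(\theta_0)<\infty$ and is a Lebesgue point of all the $\nu_T$, $T\in\mathbb N$. At such a point (\ref{key}) gives $\limsup_{\epsilon\to0}\epsilon^{-r}\Lambda(\theta_0,\epsilon)\le C\nu_T(\theta_0)$, which tends to $0$ as $T\to\infty$. So almost every point is $r$-regular. If $s=r$, let $\mathcal E(f)$ be the set of the other points.

If $s<r$, let $\mathcal E(f)$ be the set of points that are $u$-regular for no $u>s$. It is a null set. Fix $u>s$ and put $d=r(q-1)+u$. The points at which a locally finite measure has infinite upper $d$-density form a set of zero $d$-dimensional Hausdorff measure (Mattila, 1995, Theorem 6.9). Apply this to $\nu_0(\vartheta)d\vartheta$. At all other points (\ref{key}) gives $\Lambda(\theta_0,\epsilon)=O(\epsilon^u)$, and summation over dyadic shells in $t$ gives regularity of every order below $u$. Letting $u\downarrow s$ proves the dimension bound.

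\emph{Step 3: the expansion.} We have $\F[R_\theta A](t)=\F[Af](t,\theta t)$. Hence the Fourier transform of $v\mapsto Q_{\theta,h}A(v,w)$ is
\[
\F[K](ht)\,E_w(t,\theta t),\qquad\text{where }E_w(t,y)=e^{iw'y}\F[Af](t,y).
\]
The derivatives of $E_w$ in $y$ of order at most two are bounded by $C(1+|w|)^2M(t,y)$. By Plancherel's identity,
\begin{equation}\label{bias}
\|Q_{\theta,h}A-Q_{\theta,0}A\|_{L^2(\mu)}^2\le C\int\min(1,|ht|^{s+1})M(t,\theta t)^2dt .
\end{equation}
Bound the minimum by $|ht|^s$, and use $s\le r$, $M\le C$ and (\ref{energy}). This gives (a). At a $u$-regular point with $u<s+1$, the right side of (\ref{bias}) is $o(h^u)$ by dominated convergence. This gives the first part of (b).

Now let $r\ge2$, so that $s\ge2$, and let $\theta_0$ be $u$-regular with $s\le u<s+1$. Let $\dot QA\,\tau$ be the function whose transform in $v$ is $\partial_yE_w(t,\theta_0t)\,\tau t$. It lies in $L^2(\mu)$ because $\int|t|^2M_0^2<\infty$. Put $\theta=\theta_0+\tau$ and $\epsilon=|\tau|$. By Taylor's formula and (\ref{slow}), the transform of $Q_{\theta,h}A-Q_{\theta_0,0}A-\dot QA\,\tau$ is bounded by $C(1+|w|)^2$ times
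\[
\begin{cases}
M_0(t)\{|1-\F[K](ht)|+\epsilon^2|t|^2\}&\text{if }|t|\le1/\epsilon,\\
M(t,\theta t)+\epsilon|t|M_0(t)&\text{if }|t|>1/\epsilon.
\end{cases}
\]
The squared $L^2(\mu)$ norm of the remainder is thus at most
\[
C\int M_0^2\big\{\min(1,|ht|^{s+1})+\min(|\epsilon t|^2,|\epsilon t|^4)\big\}dt+C\Lambda(\theta_0,\epsilon)=o\big(h^u+\epsilon^{\min(u,3)}\big),
\]
again by dominated convergence. Set $\dot\psi[A]\tau=A\,\dot Q\phi\,\tau-\phi\,\dot QA\,\tau$. Taking $u=s$ gives (\ref{diff}). If $2<s<r$ we may take $u>s$, which gives (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ident}]
Suppose $J\tau=0$ with $\tau\ne0$. By Lemma \ref{deriv}(c), $g$ is almost everywhere constant on each component of $\mathcal O$, so $m(X)$ is discrete. In case (b), $\mathcal O$ contains the image of the convex set under the index. This image is an interval, so $m(X)$ is constant. In both cases we have a contradiction.

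Suppose next that $g(Z(\theta_0))=g_1(Z(\theta_1))$ with $\theta_1\ne\theta_0$. The pair $(Z(\theta_0),Z(\theta_1))$ has a density on $\R^2$, so its law is absolutely continuous with respect to the product of its marginals. Under this product, the event that $g(z)=g_1(z_1)$ and that the common value is not an atom of $m(X)$ has probability zero. Hence $m(X)$ is discrete. In case (b), the pair has a positive density on a convex open set. The equality $g(z)=g_1(z_1)$ on each rectangle in this set makes $g$ locally constant, hence constant.
\end{proof}

For the next three proofs we use the Hoeffding decomposition
\begin{equation}\label{hoef}
D_n(\theta)=\E D_n(\theta)+n^{-1/2}\G_n\xi_{\theta,h}+\mathcal R_n(\theta).
\end{equation}
Here $\G_n$ is the centered empirical process, $\mathcal R_n$ is a degenerate $U$-statistic, and $\xi_{\theta,h}(O_1)=2\E[H_\theta(O_1,O_2)\mid O_1]$. Explicitly,
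\begin{equation}\label{xi}
\xi_{\theta,h}=U\otimes\psi_{\theta,h}(X)+\big\{\phi\,Q_{\theta,h}(m\otimes\Psi)-Q_{\theta,h}(m\phi)\otimes\Psi\big\}(X).
\end{equation}
Under (\ref{null}), $g$ factors out of $Q_{\theta_0,0}$, so $\xi_{\theta_0,0}=\xi$. Under (\ref{alt}), $U$ and $m$ are replaced in (\ref{xi}) by $U_n$ and $m+b_n\delta$, while $\xi$ keeps its meaning.

\begin{proof}[Proof of Theorem \ref{main}]
Let $P\in\mathcal P(f,\theta)$. Then $D(\theta)=0$, so (\ref{mean}) gives $\|\E D_n(\theta)\|\le C\|\psi_{\theta,h}-\psi_\theta\|_2$. By Lemma \ref{max}(a) and (\ref{band}),
\[
\E T_n\le\rho_n^{-2}\,\E\|D_n(\theta)\|^2\le C+Ch^{-s}\|\psi_{\theta,h}-\psi_\theta\|_2^2 .
\]
The right side does not depend on the link. Markov's inequality and Proposition \ref{proj} give (a) and (b).

Lemma \ref{max}(a)--(c) shows that, uniformly over the laws satisfying Assumption \ref{ass},
\begin{equation}\label{unif}
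\sup_\Theta\|D_n-\E D_n\|=O_\PP(\rho_n\log n).
\end{equation}
By Lemma \ref{basic}(a), $D$ is continuous and $\E D_n\to D$ uniformly on $\Theta$. If (\ref{null}) fails, $D$ has no zero on this compact set. This proves (c).

Under (\ref{alt}), $D_n$ converges uniformly to the function $D$ of the null law, whose only zero is $\theta_0$. Hence $\hat\theta\to\theta_0$ in probability. By (\ref{mean}) and (\ref{diff}), as $n\to\infty$ and $\tau\to0$,
\begin{equation}\label{drift}
\E D_n(\theta_0+\tau)=J\tau+b_n\Delta+o(\rho_n+|\tau|+b_n).
\end{equation}
Identification and transversality give $\|J\tau+b_n\Delta\|\ge c(|\tau|+b_n)$. With (\ref{unif}) we get $\|D_n(\hat\theta)\|\ge cb_n-O_\PP(\rho_n\log n)$. This proves (d) for $p\le2q$.

Let $p>2q$. Then $\sup_\Theta\|\mathcal R_n\|=O_\PP(n^{-1/2-c})$ by Lemma \ref{max}(c) and (\ref{band}). We claim that
\begin{equation}\label{equi}
\sup_{\theta\in\Theta}\frac{\|\G_n(\xi_{\theta,h}-\xi)\|}{1+\sqrt n|\theta-\theta_0|}=o_\PP(1).
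\end{equation}
Since $h\ge n^{-1/2}$, Lemma \ref{max}(a),(b) bounds the expected supremum over the shell $2^{j-1}<\sqrt n|\theta-\theta_0|\le2^j$ by $C2^{-j}\sqrt j$. These bounds are summable, so it suffices to treat $\sqrt n|\theta-\theta_0|\le R$ for fixed $R$. On that ball, Lemma \ref{max}(b) gives asymptotic equicontinuity in $\sqrt n(\theta-\theta_0)$. For each deterministic sequence $\theta_n\to\theta_0$, (\ref{xi}), (\ref{alt}) and Lemma \ref{basic}(a) give
\begin{equation}\label{l2}
\E\|\xi_{\theta_n,h}-\xi\|^2\to0 .
\end{equation}
This proves (\ref{equi}). Combining it with (\ref{hoef}) and (\ref{drift}), for every random $\tau_n=o_\PP(1)$ with $\theta_0+\tau_n\in\Theta$,
\begin{equation}\label{lin}
D_n(\theta_0+\tau_n)=n^{-1/2}\G_n\xi+J\tau_n+b_n\Delta+o_\PP(n^{-1/2}+|\tau_n|+b_n).
\end{equation}
Thus $\|D_n(\hat\theta)\|\ge cb_n-O_\PP(n^{-1/2})$, which completes (d).
\end{proof}

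\begin{proof}[Proof of Theorem \ref{boot}]
We argue from (\ref{lin}) as in Pakes and Pollard (1989). Since $\|D_n(\hat\theta)\|\le\|D_n(\theta_0)\|=O_\PP(n^{-1/2})$ and $J$ is one-to-one, $\hat\tau=\sqrt n(\hat\theta-\theta_0)$ is bounded in probability. Put $\tau^\circ=-(J^*J)^{-1}J^*(\G_n\xi+\Delta)$. Then
\[
T_n=\|\Pi(\G_n\xi+\Delta)\|^2+\|J(\hat\tau-\tau^\circ)\|^2+o_\PP(1).
\]
Comparing with the value at $\theta_0+n^{-1/2}\tau^\circ$ gives $\hat\tau-\tau^\circ=o_\PP(1)$. The central limit theorem in Hilbert spaces yields both limits.

By (\ref{unif}) and (\ref{drift}), $\hat J\to J$, and so $\hat\Pi\to\Pi$ in operator norm, in probability. Next, $n^{-1}\sum_i\|\hat\xi_i-\xi_i\|^2=o_\PP(1)$, where $\xi_i$ is the $i$th copy of $\xi$. Indeed, Lemma \ref{max}(d) replaces $\hat\xi_i$ by $\xi_{\hat\theta,h}(O_i)$, the Lipschitz bound in Lemma \ref{max}(a) replaces $\hat\tau$ by a point of a fixed finite net, and (\ref{l2}) applies at each point of the net. Hence $\hat\Pi\hat\Sigma\hat\Pi\to\Pi\Sigma\Pi$ in trace norm. The bootstrap law therefore converges weakly, in probability, to the law of $\|\Pi\G\|^2$.

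We check that $\Pi\G\ne0$. Let $\mathcal S$ be the closure in $L^2$ of $\{\langle a,\xi\rangle:a\in\mathcal H\otimes\mathcal K\}$. By Lemma \ref{basic}(b),
\begin{equation}\label{span}
\langle e,U-m(X)\rangle\,b(X)\in\mathcal S\qquad\text{if }e\in\mathcal H,\ \|b\|_2<\infty,\ \E[b\mid Z]=0 .
\end{equation}
Choose $e$ such that $\mathrm{Var}(\langle e,U\rangle\mid X)>0$ on a set $B$ of positive probability. Take $b=\mathbf 1_B\{u(W_1)-\E[u(W_1)\mathbf 1_B\mid Z]/\PP(B\mid Z)\}$, where $W_1$ is the first coordinate of $W$ and $u$ is a trigonometric polynomial. Since $W$ has a density given $Z$, this vanishes only for constant $u$. So $\mathcal S$ has infinite dimension, $\Sigma$ has infinite rank, and $\Pi\G\ne0$.

The distribution function of $\|\Pi\G\|^2$ is then continuous and strictly increasing on $(0,\infty)$, and $\hat c_\alpha$ converges to its $(1-\alpha)$-quantile. In an eigenbasis of $\Pi\Sigma\Pi$, the limit of $T_n$ is a sum of independent terms $(\lambda_k^{1/2}N_k+\Delta_k)^2$, with $N_k$ standard normal and $\Delta_k$ the coordinates of $\Pi\Delta$. Each term is stochastically larger than $\lambda_kN_k^2$, and strictly so if $\Delta_k\ne0$. This gives the last assertion.
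\end{proof}

\begin{proof}[Proof of Theorem \ref{eff}]
Put $\xi^{(n)}=\xi_{\theta_0,h}$ and $\Sigma_n=\E[\xi^{(n)}\otimes\xi^{(n)}]$. For a rough link $\Sigma_n\to\Sigma$ with no rate, so we work with $\Sigma_n$. As $s>2$, we have $|\hat\theta-\theta_0|/h=O_\PP(n^{-c})$. Lemma \ref{max} and Proposition \ref{proj}(c) then give
\[
\sqrt nD_n(\hat\theta)=\G_n\xi^{(n)}+J\sqrt n(\hat\theta-\theta_0)+O_\PP(n^{-c}),\qquad
\|\hat J-J\|+\|\hat\Sigma-\Sigma_n\|=O_\PP(n^{-c}).
\]
Let $\Omega_n=(\Sigma_n+\mathrm{Id}/\log n)^{-1}$ and $I_n=J^*\Omega_nJ$. Then $I_n\ge cJ^*J$, and $\Omega_n$ and $\hat\Omega$ have norm at most $\log n$. Hence
\begin{equation}\label{ell}
\sqrt n(\tilde\theta-\theta_0)=\G_n\ell_n+o_\PP(1),\qquad\ell_n=-I_n^{-1}J^*\Omega_n\xi^{(n)},\qquad\E\ell_n\ell_n'\le I_n^{-1}.
\end{equation}
We have $\tau'I_n\tau=\sup_a\{2\langle a,J\tau\rangle-\E\langle a,\xi^{(n)}\rangle^2-\|a\|^2/\log n\}$. Fixing $a$ and using (\ref{l2}), we get for $\tau_n\to\tau$
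\begin{equation}\label{info}
\liminf_n\tau_n'I_n\tau_n\ge\mathcal I(\tau):=\sup_{a\in\mathcal H\otimes\mathcal K}\{2\langle a,J\tau\rangle-\E\langle a,\xi\rangle^2\}.
\end{equation}
In case (c), Lemma \ref{deriv}(c) gives $\mathcal I(\tau)=\infty$ for all $\tau\ne0$. So $I_n^{-1}\to0$ and (\ref{ell}) concludes.

In cases (a) and (b) we show below that
\begin{equation}\label{score}
\E[S\mid X]=0,\qquad S'\tau\in\mathcal S,\qquad J\tau=-\E[\xi\,S'\tau]\quad\text{for all }\tau .
\end{equation}
Granting this, $\mathcal I(\tau)=\tau'I\tau$ with $I=\E SS'$, and $I$ is invertible because $J$ is one-to-one. By (\ref{info}), $\limsup\mathrm{tr}\,I_n^{-1}\le\mathrm{tr}\,I^{-1}$. By (\ref{xi}) and $\E[S\mid X]=0$,
\[
\E[(\xi^{(n)}-\xi)S'\tau]=\E[U\otimes(\psi_{\theta_0,h}-\psi_{\theta_0})\,S'\tau]=o(n^{-1/2}).
\]
Thus $\E[\ell_nS']\to\mathrm{Id}$, and
$\E|\ell_n-I^{-1}S|^2\le\mathrm{tr}\,I_n^{-1}-\mathrm{tr}\,I^{-1}+o(1)\le o(1)$.
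This proves (\ref{al}).

In case (b), the components of $S$ have the form (\ref{span}). Since $\E[\psi_{\theta_0}\mid Z]=0$, Lemma \ref{deriv}(a) gives $\E[\xi S'\tau]=\E[\psi_{\theta_0}\dot m'\tau]=-J\tau$.

In case (a), let $\mathcal S_1=\{\zeta\in L^2:\E[\zeta\mid X]=\E[\zeta\mid Y,Z]=0\}$. We have $\E[\dot\ell\mid X]=0$. Conditional independence then shows that $S'\tau\in\mathcal S_1$ and $\mathcal S\subset\mathcal S_1$. Let $\zeta\in\mathcal S_1$ be orthogonal to $\mathcal S$, and put $b(X)=\E[\zeta U\mid X]$. Then $\E[b\otimes\psi_{\theta_0}]=0$. By Lemma \ref{basic}(b), $b$ is a function of $Z$, so $b=\E[\zeta U\mid Z]=0$. The events $\{\Phi(Y)\le t\}$ generate the $\sigma$-field of $Y$, so $\zeta=0$. Hence $\mathcal S=\mathcal S_1$.

Finally, $\xi$ is bounded in case (a). Differentiability in quadratic mean shows that its expectation at $\theta_0+\tau$ is $\E[\xi\dot\ell'\tau]+o(|\tau|)$. This expectation equals $\E[g(Z(\theta_0+\tau))\otimes\psi_{\theta_0}]$ with $g(z)=\int U\,G(z,dy)$. Lemma \ref{deriv}(a) gives $-J\tau=\E[\xi\dot\ell'\tau]=\E[\xi S'\tau]$, and (\ref{score}) is proved.
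\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
We perturb the design and the link with common random signs, an idea used by Ritov and Bickel (1990) and Robins, Tchetgen Tchetgen, Li and van der Vaart (2009). Part (b) is a local analogue of the result of Sutherland (2026). The new constraint in (a) is that the design must not depend on $\theta$.

\emph{Step 1: a random null law.} In case (a), let $d=p$ and draw $\theta$ uniformly on $\Theta$. In case (b), let $d=q$ and keep $\theta$ fixed. In both cases $d\le2q$ and $\gamma>1-q/d$. Let $B=[-1,1]^p$. Let $B_*$ be a translate of $B$ along the first coordinate, so far away that the images of $B$ and $B_*$ under the index are at distance more than $1$ for every $\theta\in\Theta$. For $n=2^k$ put
\[
h_k=1/\lceil n^{(2+\eta)/d}\rceil,\qquad t_k=h_k^{(d-q)/2}n^{-\eta},\qquad a_k=n^{-\gamma}/(2t_k),\qquad u_k=n^{-\eta/2},
\]
where $\eta>0$ is so small that $a_k\le Cn^{-\eta}$.

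Partition $B$ into cells of level $k$. In case (a), these are cubes of side $h_k$. In case (b), they are the nonempty sets on which $\delta$ has a given sign and $Z(\theta)$ lies in a given cube of a grid of side $h_k$. Each cell $c$ has volume at most $Ch_k^d$. On it, $\delta$ equals a constant $\delta_c$, and the index is within $C_1h_k$ of its value $z_c$ at a fixed point of $c$. Let $\chi:\R^q\to[0,1]$ be continuous, with compact support, and equal to $1$ on $\{|z|\le C_1\}$.

Draw independent uniform signs $\varepsilon_c$ for all cells and $\omega_k$ for all levels, independently of $\theta$. Let $\varepsilon_k(x)$ be the sign of the cell of level $k$ that contains $x$, and $0$ outside $B$. Define
\begin{gather*}
G_k(z)=t_k\sum_{c\text{ of level }k}\varepsilon_c\delta_c\,\chi\big((z-z_c)/h_k\big),\\
f\propto\mathbf 1_{B_*}+\mathbf 1_B\prod_{k\ge k_0}(1+a_k\varepsilon_k),\qquad g=\tfrac14\phi+\sum_{k\ge k_0}\omega_k[G_k],
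\end{gather*}
where $[\cdot]$ denotes clipping to $[-u_k,u_k]$ and $\phi(z)=e^{-|z|^2/2}$. At each $z$, the sum $G_k$ has at most $Ch_k^{q-d}$ nonzero terms. For $k_0$ large, the product lies in $[1/2,2]$ and $f\le1$. Also $g$ is continuous, $|g|\le1/2$, and $g=\phi/4$ near the image of $B_*$.

\emph{Step 2: two mixtures.} Fix $n=2^k$. Condition on $\theta$ and on all signs of the other levels. Let $\mathbb M_{\omega,b}$ be the law of the sample with drift $b$ and $\omega_k=\omega$, averaged over the $\varepsilon_c$ of level $k$. We show that, uniformly in the conditioning variables,
\begin{equation}\label{tv}
\|\mathbb M_{1,0}-\mathbb M_{-1,n^{-\gamma}}\|_{TV}\to0 .
\end{equation}

Let $f^\circ$ and $g^\circ$ be the density and the link built without level $k$, and put $p_c=\int_cf^\circ$. Then $f=f^\circ(1+a_k\varepsilon_k)/(1+\zeta)$ with $\zeta=a_k\sum_c\varepsilon_cp_c$. Since $n^2\sum_cp_c^2\le Cn^2h_k^d\to0$, Hoeffding's inequality gives $\E|(1+\zeta)^n-1|\to0$. So the denominator may be dropped from the joint law of the signs and the covariates, at a cost $o(1)$ in total variation.

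On the event that no cell contains two observations, the resulting measure agrees with the following law. The $X_i$ are drawn from $f^\circ$; given them, the signs are independent, with mean $a_k$ in occupied cells and mean $0$ elsewhere. Under this law the event has probability at least $1-n^2\sum_cp_c^2\to1$. We may therefore work under this law.

Write $Z_i=Z_i(\theta)$. Let $G^\circ$ be the part of $G_k$ that comes from unoccupied cells, and let $N_i=\#\{j\ne i:|Z_j-Z_i|\le Ch_k\}$. Then
\[
|G_k(Z_i)-G^\circ(Z_i)-t_k\delta(X_i)\varepsilon_k(X_i)|\le t_kN_i .
\]
The index has a bounded density and $nh_k^q\le1$, so
\[
\E\sum_it_k^2N_i^2\le Ct_k^2n^2h_k^q\le Cn^{-3\eta}.
\]
Hoeffding's inequality gives $\PP(\max_i|G^\circ(Z_i)|>u_k/2)\le2n\exp(-cn^\eta)$. Thus, with probability tending to $1$, the clipping is inactive at every $Z_i$.

For two products of laws on $\{-1,1\}$ with means in $[-3/4,3/4]$, the squared total variation distance is at most $C$ times the sum of the squared differences of the means. At a further cost $o(1)$, we may thus take the $Y_i$ conditionally independent with means
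\[
g^\circ(Z_i)+\omega[G^\circ(Z_i)]+\{\omega t_k\varepsilon_k(X_i)+b\}\,\delta(X_i).
\]
Each occupied sign now affects a single binary response. Integrating it out replaces the braces by $\omega t_ka_k+b$. This equals $n^{-\gamma}/2$ both for $(\omega,b)=(1,0)$ and for $(\omega,b)=(-1,n^{-\gamma})$. Given the covariates, $[G^\circ]$ and $-[G^\circ]$ have the same law. This proves (\ref{tv}).

\emph{Step 3: extracting one law.} Let $\pi_k^0$ and $\pi_k^1$ be the random rejection probabilities at $n=2^k$, with $b=0$ and $b=n^{-\gamma}$. In case (a), $f$ and $\theta$ are independent. In both cases validity therefore gives $\limsup_k\pi_k^0\le\alpha$ almost surely. Hence $\E(\pi_k^0-\alpha)_+\to0$ and $\limsup_k\E[\pi_k^0\mid\omega_k=1]\le\alpha$. By (\ref{tv}), $\limsup_k\E[\pi_k^1\mid\omega_k=-1]\le\alpha$.

Let $\underline\pi=\liminf_k\pi_k^1$. Then $\E(\underline\pi-\pi_k^1)_+\to0$, and $\E[\omega_k\underline\pi]\to0$ by Bessel's inequality. So
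\[
\E\underline\pi=\lim_k\E[\underline\pi\mid\omega_k=-1]\le\alpha ,
\]
and $\underline\pi\le\alpha$ with positive probability. This gives (\ref{nopower}) in case (b), and in case (a) by Fubini's theorem.

\emph{Step 4: identification.} On $B_*$ the regression function is $\phi(Z(\theta))/4$ for every $b$. Its gradients there span the index space, so (\ref{null}) can hold only at $\theta$. Since $\delta$ is not a function of $Z(\theta)$, (\ref{null}) fails for $b\ne0$, and $\Delta\ne0$.

In case (a) with $r\ge2$, discard the null set $\mathcal E(f)$ and suppose that $J\tau=b\Delta$. By Lemma \ref{deriv}(b), $J[A]\tau=b\,\E[\delta\,\psi_\theta[A]]$ for all real Schwartz functions $A$. If $A$ is supported inside $B_*$, then $\psi_\theta[A]$ vanishes on $B$, so the right side is zero. Lemma \ref{deriv}(a) then gives $\E[\nabla\phi(Z)'\tau'W\,\psi_\theta[A]]=0$. By (\ref{id}), $\nabla\phi(Z)'\tau'W$ is a function of $Z$ on $B_*$. This forces $\tau=0$, and then $b=0$. So $J$ is one-to-one and $\delta$ is transversal.
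\end{proof}

\section{Appendix 2: technical lemmas}

Assumption \ref{ass} is in force throughout.

\begin{lem}\label{basic}
(a) If $A$ is measurable and $\|A(x)\|\le C(1+|x|)^{-2p}$, then $R_\theta A$ and $Q_{\theta,h}A$ are bounded uniformly in $(\theta,h)$. The map $(\theta,h)\mapsto Q_{\theta,h}A$ is continuous from $\R^{r\times q}\times[0,1]$ to $L^2(\mu)$.

(b) Let $Z=Z(\theta)$, let $b$ be real or $\mathcal H$-valued with $\|b\|_2<\infty$, and put $\bar b=\E[b\phi\mid Z]/\E[\phi\mid Z]$. If $\|A\|\le C\phi$, then
\begin{equation}\label{id}
\E[b\otimes\psi_\theta[A]]=\E[R_\theta\phi(Z)\,(b-\bar b)\otimes A].
\end{equation}
In particular, $\E[b\otimes\psi_\theta]=0$ if and only if $b$ is almost surely a function of $Z$. The functions $\langle a,\psi_\theta\rangle$, $a\in\mathcal K$, are dense in $\{b\in L^2:\E[b\mid Z]=0\}$.
\end{lem}

\begin{proof}
(a) We have $\|Af\|\le C(1+|v|)^{-p}(1+|w|)^{-p}$, which gives the uniform bounds. Translations are continuous in $L^2(\R^q)$, and so is $h\mapsto K_h*a$ for $a\in L^2$, including at $h=0$. Minkowski's inequality and dominated convergence in $w$ conclude.

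(b) With $f_Z$ the density of $Z$, we have $R_\theta A(Z)=f_Z(Z)\E[A\mid Z]$. Hence
\[
\E[b\phi\otimes R_\theta A(Z)]=\E\big[f_Z(Z)\,\E[b\phi\mid Z]\otimes A\big]=\E[R_\theta\phi(Z)\,\bar b\otimes A],
\]
which is (\ref{id}). A finite signed measure whose convolution with $\phi$ vanishes is zero, and $\phi(X)R_\theta\phi(Z)>0$ almost surely. So for $A=\Psi$ the right side of (\ref{id}) vanishes if and only if $b=\bar b$. The last claim follows by taking orthogonal complements.
\end{proof}

\begin{lem}\label{max}
Put $F=1+\|U\|$. The following bounds hold with constants that depend only on $p,q,s,K$ and $L$.

(a) $\|\xi_{\theta,h}\|\le CF$, $\ \|\xi_{\theta,h}-\xi_{\vartheta,h}\|\le CF|\theta-\vartheta|/h$, and $\E\|D_n(\theta)-\E D_n(\theta)\|^2\le C\rho_n^2$.

(b) Let $R,u>0$. With the supremum taken over $\theta,\vartheta$ in a ball of radius $Rh$ such that $|\theta-\vartheta|\le uh$,
\[
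\E\sup\|\G_n(\xi_{\theta,h}-\xi_{\vartheta,h})\|\le C\int_0^{\min(u,1)}\sqrt{\log(2+R/x)}\,dx .
\]

(c) $\E\sup_\Theta\|\mathcal R_n\|\le Cn^{-1}h^{-q/2}\log n$.

(d) If $p>2q$, then $\max_i\sup_\Theta\|2(n-1)^{-1}\sum_{j\ne i}H_\theta(O_i,O_j)-\xi_{\theta,h}(O_i)\|=O_\PP(n^{-c})$.
\end{lem}

\begin{proof}
We have $\|H_\theta\|\le|K_h(Z_1(\theta)-Z_2(\theta))|\,\phi(X_1)\phi(X_2)(F_1+F_2)$. Since $R_\theta\phi$ is bounded, Assumption \ref{ass}(b) gives
\begin{equation}\label{mom}
\E[\|H_\theta\|^k\mid O_1]\le k!\,(CF_1)^kh^{-q(k-1)},\qquad k\ge1 .
\end{equation}
Differentiation in $\theta$ replaces $K$ by $\nabla K$ and adds a factor $|W_1-W_2|/h$. The Gaussian weights absorb $|W_1-W_2|$. Together with (\ref{hoef}) and (\ref{band}), this gives (a).

The norm of a Hilbert-valued Rademacher sum $\sum_i\varepsilon_ix_i$ is sub-Gaussian with parameter $C(\sum_i\|x_i\|^2)^{1/2}$. So, given the data, the symmetrized process has sub-Gaussian increments for the metric $C(n^{-1}\sum_iF_i^2)^{1/2}\min(1,|\theta-\vartheta|/h)$. Dudley's entropy bound (van der Vaart and Wellner, 1996, Corollary 2.2.8, whose proof applies to norms) gives (b).

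The map $\theta\mapsto H_\theta$ has Lipschitz constant at most $Ch^{-q-1}(F_1+F_2)$. In (c) and (d) we may therefore restrict $\theta$ to a net of cardinality $n^C$. Part (d) follows from (\ref{mom}), (\ref{band}) and $\max_iF_i=O_\PP(\log n)$, by a union bound and Bernstein's inequality in Hilbert spaces (Pinelis and Sakhanenko, 1986), applied given $O_i$.

For (c), let $\Gamma_\theta$ be any symmetric Hilbert-valued kernels indexed by the net, and let $\Gamma_\theta^\circ$ be their degenerate Hoeffding projections. Then
\begin{equation}\label{chaos}
\E\max_\theta\Big\|\sum_{i\ne j}\Gamma_\theta^\circ(O_i,O_j)\Big\|\le C\log n\ \E\max_\theta\Big(\sum_{i\ne j}\|\Gamma_\theta^\circ(O_i,O_j)\|^2\Big)^{1/2}.
\end{equation}
Indeed, the signs $\varepsilon_i\varepsilon_j$ may be inserted at the cost of a constant, and the exponential Orlicz norm of a Rademacher chaos of order two is at most a constant times its $L^2$ norm (de la Pe\~na and Gin\'e, 1999, Theorem 3.5.3 and Section 3.2).

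Let $N=\max_\theta\sum_{i\ne j}\|H_\theta(O_i,O_j)\|^2$. Apply the Hoeffding decomposition and (\ref{chaos}) to $\Gamma_\theta=\|H_\theta\|^2$. By (\ref{mom}), the constant and linear terms are at most $Cnh^{-q}\sum_iF_i^2$. Moreover, $\|H_\theta\|\le Ch^{-q}\max_iF_i$ and $\E\max_iF_i^2\le C\log^2n$. Hence
\[
\E N\le Cn^2h^{-q}+Ch^{-q}(\log n)^2(\E N)^{1/2}.
\]
Since $n^2h^q\ge\rho_n^{-2}$, this gives $\E N\le Cn^2h^{-q}$. Now (\ref{chaos}) with $\Gamma_\theta=H_\theta$ proves (c).
\end{proof}

\begin{lem}\label{deriv}
Let $r\ge2$, let (\ref{null}) hold at $\theta_0\notin\mathcal E(f)$, and put $J[A]\tau=\E[m\otimes\dot\psi[A]\tau]$.

(a) For every Schwartz function $A$ with $\|A\|\le C\phi$,
\[
\E[g(Z(\theta_0+\tau))\otimes\psi_{\theta_0}[A]]=-J[A]\tau+o(|\tau|).
\]

(b) The functions $\langle a,\Psi\rangle$, $a\in\mathcal K$, are dense in the real Schwartz space. The maps $A\mapsto J[A]\tau$ and $A\mapsto\psi_{\theta_0}[A]\in L^2$ are continuous on that space.

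(c) Let $q=1$ and $\tau\ne0$. Then $R_{\theta_0}\phi$ has a continuous version. If $\mathcal I(\tau)$ in (\ref{info}) is finite, then $\langle e,g\rangle\in H^1_{\rm loc}(\mathcal O)$ for all $e\in\mathcal H$. If $J\tau=0$, then $g$ is almost everywhere constant on each component of $\mathcal O$.
\end{lem}

\begin{proof}
(a) Put $\theta=\theta_0+\tau$. By (\ref{id}), the left side equals $-\E[g(Z(\theta))\otimes(\psi_\theta[A]-\psi_{\theta_0}[A])]$. Since $X$ has a density and $g$ is bounded, $g(Z(\theta))\to m(X)$ in $L^2$. Now use (\ref{diff}) with $h=0$.

(b) The function $\langle\kappa(y),\Psi(x)\rangle$ is a multiple of $\exp(-|x-y/2|^2)$. A tempered distribution that annihilates all these functions has zero convolution with a Gaussian, and so is zero. Density follows from the Hahn--Banach theorem. Continuity follows from the bounds with $C_A$ in the proof of Proposition \ref{proj}.

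(c) Take $|\tau|=1$, and write $R=R_{\theta_0}$, $N=\tau'w$, $z=v+\theta_0'w$ and $g_e=\langle e,g\rangle$. Since $\int(1+t^2)M_0^2<\infty$, we have $RA\in H^1(\R)$ for every Schwartz function $A$. In particular $RA$ has a continuous version. The Fourier definition of $\dot Q$ reads $\dot QA\,\tau=N\,\partial_zRA-\partial_zR(NA)$. Substituting,
\[
\langle e,J[A]\tau\rangle=\int g_e\ \partial_z\{R(NA)\,R\phi-RA\,R(N\phi)\}\,dz .
\]
By the definition of $\mathcal I$, we have $\langle a,J\tau\rangle^2\le\mathcal I(\tau)\,\E\langle a,\xi\rangle^2$ for all $a$. With (b), this gives $|\langle e,J[A]\tau\rangle|\le C\mathcal I(\tau)^{1/2}\|\psi_{\theta_0}[A]\|_2$ for every real Schwartz function $A$. Take $A=\chi(z)N\phi$ with $\chi\in C_c^\infty(\R)$, and put $\Upsilon=R(N^2\phi)R\phi-R(N\phi)^2\in H^1(\R)$. We obtain
\begin{equation}\label{weak}
\Big|\int g_e\,\partial_z(\chi\Upsilon)\,dz\Big|\le C\,\mathcal I(\tau)^{1/2}\|\chi\|_{L^2(\R)} .
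\end{equation}
By approximation, this holds for all compactly supported $\chi\in H^1(\R)$.

The ratio $\Upsilon/(R\phi)^2$ is the variance of $N$ under the density $w\mapsto(\phi f)(z-\theta_0'w,w)/R\phi(z)$. This density is at most $Le^{-|w|^2/2}/R\phi(z)$. So $N$ has a density bounded by $C/R\phi(z)$, and a variance of at least $c\,R\phi(z)^2$. Thus $\Upsilon\ge c(R\phi)^4$ almost everywhere, and everywhere by continuity.

We may therefore take $\chi=\chi_1/\Upsilon$ in (\ref{weak}), for any $\chi_1\in C_c^\infty(\mathcal O)$. It follows that the distributional derivative of $g_e$ is locally square integrable on $\mathcal O$. If $J\tau=0$, then $\mathcal I(\tau)=0$ and this derivative vanishes.
\end{proof}

\end{document}
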